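\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\EA}{E_{\mathrm{asym}}}
\newcommand{\At}{\mathcal{A}_\theta}
\newcommand{\Oh}{\mathcal{O}_h}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A short proof of the small-angle expansion\\for asymmetric domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider divergence-free $\Sp^2$-valued transition layers of angle $2\theta$ in a strip, a model for asymmetric walls in soft ferromagnetic films. D\"oring and Ignat showed that the least Dirichlet energy of such a layer is $4\pi\sin^2\theta+\frac{148}{35}\pi\sin^4\theta+o(\theta^4)$, and they expanded the minimizers to second order. We give a short, self-contained proof of these results. The lower bound comes from a one-dimensional Hardy identity and uses no compactness. The upper bound comes from an explicit change of variables that makes the constraints linear. The proof also improves the remainders, to $O(\theta^6)$ for the energy and to $O(\theta^3)$ in $H^1$ for the minimizers.
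\end{abstract}

\noindent{\scriptsize\textbf{Keywords:} micromagnetics, transition layer, Hardy inequality, stability, contact transformation.}\\
{\scriptsize\textbf{MSC:} 49S05, 49J45, 78A30}

\section{Introduction}

\subsection{Model}
Let $\Omega=\R\times(-1,1)$ be the cross-section of a film, with coordinates $x=(x_1,x_3)$ and gradient $\nabla=(\partial_1,\partial_3)$, and let $\Omega_\pm=\Omega\cap\{\pm x_1>0\}$. For $v=(v_1,v_2,v_3)$ we put $v'=(v_1,v_3)$. A bar over a function denotes its average in $x_3$.

For $\theta\in(0,\frac\pi2]$, let $\At$ be the set of maps $m\colon\Omega\to\Sp^2$ with $\nabla m\in L^2(\Omega)$ and
\[
\nabla\cdot m'=0\ \text{ in }\Omega,\qquad m_3=0\ \text{ on }\partial\Omega,\qquad
m-(\cos\theta,\pm\sin\theta,0)\in L^2(\Omega_\pm).
\]
This is the set called $X_0\cap X^\theta$ in \cite{DI}. The first two conditions say that $m$ generates no stray field. The wall energy is
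\[
\EA(\theta):=\inf_{m\in\At}E(m),\qquad E(m):=\int_\Omega|\nabla m|^2\,dx.
\]
The infimum is attained \cite[Theorem 3]{DIO}, but we shall not need this.

For $m\in\At$ we have $\partial_1\bar m_1=-\overline{\partial_3m_3}=0$. Together with $|m|=1$ and the condition at infinity, this gives
\begin{equation}\label{eq:mean}
\bar m_1\equiv\cos\theta,\qquad \overline{|m-\cos\theta\,\e_1|^2}\equiv\sin^2\theta .
\end{equation}

\subsection{Asymmetric domain walls}
Walls that avoid magnetic charges by varying across the film were discovered by Hubert \cite{H} and LaBonte \cite{L}; see \cite{HS} for the physical background. Otto \cite{O} determined the regime in which they are energetically preferred. D\"oring, Ignat and Otto \cite{DIO} derived $\EA(\theta)$ from the Landau--Lifshitz energy as the cost of the wall core. In their reduced model, the type of the bifurcation from symmetric to asymmetric walls depends on the expansion of $\EA$ up to order $\theta^4$. That expansion was established by D\"oring and Ignat \cite{DI}, and theirs is the only proof we know of.

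\subsection{Main results}
The two theorems below contain Theorems 1 and 2 of \cite{DI}.

\subsubsection*{The coefficient $E_0$}
The leading order is governed by the scalar problem
\begin{equation}\label{eq:E0}
E_0:=\inf_{g\in X^*}\int_\Omega|\nabla g|^2dx,\qquad
X^*:=\bigl\{g:\ \nabla g\in L^2(\Omega),\ g\mp1\in L^2(\Omega_\pm),\ \overline{g^2}\equiv1,\ \bar g(0)=0\bigr\}.
\end{equation}

\begin{thm}\label{thm:0}
We have $E_0=4\pi$, and the minimizers of \eqref{eq:E0} are precisely the two functions
\[
f_\sigma(x)=\tanh(\tfrac\pi2x_1)+\sigma\sqrt2\,\frac{\sin(\frac\pi2x_3)}{\cosh(\frac\pi2x_1)},\qquad\sigma\in\{\pm1\}.
\]
Furthermore, $\EA(\theta)\ge E_0\sin^2\theta$ for all $\theta\in(0,\frac\pi2]$, and $\EA(\theta)/\sin^2\theta\to E_0$ as $\theta\downarrow0$.
\end{thm}

\subsubsection*{The coefficient $E_1$}
Given $\sigma$, define $\hat m=(\hat m_1,0,\hat m_3)$ by
\[
\hat m_1=\tfrac12(1-f_\sigma^2),\qquad \nabla\cdot\hat m'=0\ \text{ in }\Omega,\qquad \hat m_3=0\ \text{ on }\partial\Omega .
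\]
These conditions are compatible because $\hat m_1$ has zero average. With $\mu(x_1)=\frac{\pi^2}{2}\cosh^{-2}(\frac\pi2x_1)$, set
\[
E_1:=\int_\Omega|\nabla\hat m'|^2-\mu|\hat m'|^2\,dx,\qquad
M_\theta^\sigma:=\cos\theta\,\e_1+\sin\theta\,f_\sigma\,\e_2+\sin^2\theta\,\hat m .
\]

\begin{thm}\label{thm:1}
We have $E_1=\frac{148}{35}\pi$ for either sign $\sigma$. There are $\theta_0,C>0$ such that for $0<\theta<\theta_0$
\begin{equation}\label{eq:main}
\bigl|\EA(\theta)-E_0\sin^2\theta-E_1\sin^4\theta\bigr|\le C\sin^6\theta .
\end{equation}
Moreover, if $m\in\At$ and $E(m)\le\EA(\theta)+\sin^4\theta$, then, after a translation in $x_1$, there is $\sigma\in\{\pm1\}$ with
\begin{equation}\label{eq:mainstab}
\|m-M^\sigma_\theta\|_{H^1(\Omega)}^2\le C\bigl(E(m)-\EA(\theta)+\sin^6\theta\bigr).
\end{equation}
\end{thm}

In particular, minimizers $m_\theta$ satisfy $\|m_\theta-M_\theta^\sigma\|_{H^1}\le C\theta^3$ up to translation. Along a subsequence on which $\sigma$ is constant we get $(m_\theta-M^\sigma_\theta)/\sin^2\theta\to0$ strongly in $\dot H^1(\Omega)$, which is the assertion of \cite{DI}. In terms of $\theta$, \eqref{eq:main} reads $\EA(\theta)=4\pi\theta^2+\frac{304}{105}\pi\theta^4+O(\theta^6)$.

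\subsection{Discussion on methods}
The profiles $f_\sigma$ and $\hat m$ and the constants $E_0$ and $E_1$ are due to \cite{DI}. From there we also take the form $B(v)=\int|\nabla v|^2-\mu|v|^2$, the idea of expressing the excess energy through $B$ \cite[Lemma 1]{DI}, and the Hardy decomposition with respect to $\tanh$ \cite[Section 2.3]{DI}. Writing an energy difference as a quadratic form and applying Hardy's inequality is a familiar device for sphere-valued maps; see \cite{JK,INSZ}. No result of these papers is used without proof.

\subsubsection*{Positivity in place of compactness}
In \cite[Section 3]{DI}, the main obstacle is that $B$ has no evident sign. It is overcome by concentration-compactness, two rounds of compactness arguments, an interpolation inequality, and a spectral gap for approximately tangent vectors.

We observe that $B$ is nonnegative on each of the three components of $m-\cos\theta\,\e_1$, once $m$ is translated so that $\bar m_2(0)=0$. Its kernel is explicit. In the components $m'$ the kernel is excluded by the divergence constraint, and in the component $m_2$ it is reduced to $f_{\pm1}$ by \eqref{eq:mean}. Both statements are quantitative, so no limit has to be taken.

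\subsubsection*{A change of variables in place of characteristics}
In \cite[Section 4 and Appendix B]{DI}, a competitor is built by solving three eikonal equations along characteristics and gluing the solutions. Care is needed because $1-|m'|^2$ must be the square of a function that changes sign.

We instead tilt the vertical segments of the strip until they are orthogonal to $m'$. In the tilted coordinates, $\nabla\cdot m'=0$ becomes a linear equation for the pair $(|m'|,m_3)$, so that $|m'|$ can be prescribed. For the stream function this is a contact transformation of Legendre type. Such transformations are classical for first-order equations, but we have not seen this one applied to domain walls.

\section{Properties of the coefficients $E_0$ and $E_1$}

\subsection{The quadratic form and its spectral gap}
The dilation $x\mapsto\frac\pi2x$ preserves the constraints and the Dirichlet integral, and it replaces the $H^1$ norm by an equivalent one. From now on we therefore work on
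\[
\Omega=\R\times(-\tfrac\pi2,\tfrac\pi2),\qquad\text{with}\qquad \ell:=\tanh x_1,\quad h:=1/\cosh x_1 .
\]
Then $\mu\,dx$ becomes $2h^2dx$, and $f_\sigma=\ell+\sigma\sqrt2\,h\sin x_3$. A dot denotes $d/dx_1$, so that
\[
\ell^2+h^2=1,\qquad\dot\ell=h^2,\qquad\dot h=-\ell h .
\]
The conditions $\nabla g\in L^2(\Omega)$, $g\mp1\in L^2(\Omega_\pm)$ amount to $g\in\ell+H^1(\Omega)$. The letter $C$ denotes constants that do not depend on $\theta$ or on the functions under consideration.

For scalar or vector-valued functions on $\Omega$, and for functions on $\R$, let
\[
B(v,w):=\int_\Omega\nabla v\cdot\nabla w-2h^2\,v\cdot w\,dx,\qquad B(v):=B(v,v),\qquad
q(b):=\int_\R\dot b^2-2h^2b^2\,dx_1 .
\]
Since $\int_\Omega2h^2dx=4\pi$ and $h$ does not depend on $x_3$,
\begin{equation}\label{eq:key}
\int_\Omega|\nabla u|^2dx=4\pi+B(u)\qquad\text{whenever }\overline{|u|^2}\equiv1 .
\end{equation}
The operator $L:=-\Delta-2h^2$ annihilates $\ell$, $h\sin x_3$ and $h\cos x_3$. The first two functions satisfy the Neumann condition on $\partial\Omega$, and the third vanishes there. In particular, integration by parts gives $B(f_\sigma)=0$ and $B(f_\sigma,w)=0$ for $w\in H^1(\Omega)$, that is,
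\begin{equation}\label{eq:kernel}
B(f_\sigma+w)=B(w)\qquad\text{for all }w\in H^1(\Omega).
\end{equation}

\begin{lem}\label{lem:gap}
Let $v\in H^1(\Omega)$ and $\phi=\phi(x_3)$ be as in one of the following cases:
\[
\text{\rm(N)}\quad\bar v\equiv0,\quad\phi=\sqrt2\sin x_3;\qquad\qquad
\text{\rm(D)}\quad v=0\text{ on }\partial\Omega,\quad\phi=\sqrt2\cos x_3 .
\]
Then there is $\beta\in\R$ with $\|v-\beta h\phi\|_{H^1}^2\le4B(v)$. In particular $B(v)\ge0$.
\end{lem}

\begin{proof}
Let $\beta:=\overline{v\phi}\,(0)$ and $w:=v-\beta h\phi$. Since $L(h\phi)=0$, integration by parts gives $B(v)=B(w)$ in both cases. Split $w=b\phi+w^\perp$ with $b:=\overline{w\phi}\in H^1(\R)$. Then $b(0)=0$, so $q(b)\ge0$ by \eqref{eq:hardy}. The splitting is orthogonal for $L^2$ and for $B$. By \eqref{eq:poinc} and $2h^2\le2$,
\[
B(w)=\pi q(b)+\pi\|b\|_{L^2}^2+B(w^\perp)\ge\pi\|b\|_{L^2}^2+2\|w^\perp\|_{L^2}^2\ge\|w\|_{L^2}^2 .
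\]
Hence $\|w\|_{H^1}^2\le B(w)+3\|w\|_{L^2}^2\le4B(w)$.
\end{proof}

The divergence constraint removes the kernel.

\begin{lem}\label{lem:div}
Let $v=(v_1,v_3)\in H^1(\Omega,\R^2)$ satisfy $\bar v_1\equiv0$, $v_3=0$ on $\partial\Omega$, and $\nabla\cdot v=0$. Then $\|v\|_{H^1}^2\le CB(v)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:gap}, $v=\sqrt2\,h\,(\beta_1\sin x_3,\beta_3\cos x_3)+w$ with $\|w\|_{H^1}^2\le4B(v)$. Taking the divergence, we find
\[
\sqrt2\,(\beta_1\ell h+\beta_3h)\sin x_3=\nabla\cdot w .
\]
As $\ell h$ and $h$ are orthogonal in $L^2(\R)$, this gives $|\beta_1|+|\beta_3|\le C\|w\|_{H^1}$.
\end{proof}

\subsection{Stability of the minimizers of $E_0$}

\begin{prop}\label{prop:stab}
Let $g\in\ell+H^1(\Omega)$ with $\bar g(0)=0$. Then $B(g)\ge0$. Moreover, there is a universal $\delta_0\in(0,1]$ such that, if
\[
\delta:=B(g)^{1/2}+\bigl\|\overline{g^2}-1\bigr\|_{H^1(\R)}\le\delta_0,
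\]
then $\|g-f_\sigma\|_{H^1}\le C\delta$ for some $\sigma\in\{\pm1\}$.
\end{prop}

\begin{proof}
Write $g=a+v$ with $a:=\bar g$, and let $\phi=\sqrt2\sin x_3$. Then
\[
B(g)=\pi q(a)+B(v),\qquad\overline{g^2}=a^2+\overline{v^2}.
\]
We have $q(a)\ge0$ by \eqref{eq:hardy} and $B(v)\ge0$ by Lemma \ref{lem:gap}. Thus $B(g)\ge0$, and both $q(a)$ and $B(v)$ are at most $\delta^2$.

\textbf{Step 1:} \textit{For some $\sigma\in\{\pm1\}$ we have $\|v-\sigma h\phi\|_{H^1}\le C\delta$.}

Lemma \ref{lem:gap} provides $\beta$ with $\|v-\beta h\phi\|_{H^1}\le2\delta$. By \eqref{eq:prod}, the $L^2$ distance between $v(0,\cdot)$ and $\beta\phi$ is at most $C\delta$. On the other hand, $a(0)=0$ gives $|\overline{v^2}(0)-1|\le C\delta$. Hence $\bigl||\beta|-1\bigr|\le C\delta$, and we take $\sigma=\sgn\beta$.

\textbf{Step 2:} \textit{The function $b:=a-\ell$ satisfies $\|b\|_{H^1(\R)}\le C\delta$.}

By Step 1 and \eqref{eq:prod}, the function
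\[
a^2-\ell^2=\bigl(\overline{g^2}-1\bigr)-\overline{(v-\sigma h\phi)(v+\sigma h\phi)}
\]
has norm at most $C\delta$ in $H^1(\R)$, hence in $L^2(\R)\cap L^\infty(\R)$. If $\delta_0$ is small, $a$ therefore has no zero in $\{|x_1|\ge1\}$. Since $a\to\pm1$ as $x_1\to\pm\infty$, it has the sign of $\ell$ on that set. Consequently $|b|\le|a^2-\ell^2|/\ell(1)$ there, and
\[
\|b\|_{L^2(\{|x_1|>1\})}+|b(1)|+|b(-1)|\le C\delta .
\]
Next, \eqref{eq:hardy} shows that $q(b)=q(a)\le\delta^2$. For $0<t<1$ we integrate the derivative of $b/\ell$ over $(t,1)$. As $\ell$ is increasing, we obtain
\[
|b(t)|\le|b(1)|+\int_t^1\ell\,\bigl|\tfrac{d}{dx_1}\tfrac b\ell\bigr|\,dx_1\le|b(1)|+q(b)^{1/2}\le C\delta .
\]
The same holds for $-1<t<0$. Thus $\|b\|_{L^2}\le C\delta$, and $\|\dot b\|_{L^2}^2\le q(b)+2\|b\|_{L^2}^2\le C\delta^2$.

Since $g-f_\sigma=b+(v-\sigma h\phi)$, the two steps prove the proposition.
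\end{proof}

This solves problem \eqref{eq:E0}. Indeed, $f_{\pm1}\in X^*$ and $B(f_{\pm1})=0$. For any $g\in X^*$, \eqref{eq:key} gives $\int|\nabla g|^2=4\pi+B(g)\ge4\pi$, and equality forces $\delta=0$. Hence $E_0=4\pi$, and $f_{\pm1}$ are the only minimizers.

\subsection{The value of $E_1$}\label{sec:E1}
From the definition of $\hat m$,
\begin{equation}\label{eq:hatm}
\hat m_1=\tfrac12h^2\cos2x_3-\sigma\sqrt2\,\ell h\sin x_3,\qquad
\hat m_3=\tfrac12\ell h^2\sin2x_3-\sigma\sqrt2\,(2h^3-h)\cos x_3 .
\end{equation}
For later use, note that $\partial_3\hat m_1=0$ on $\partial\Omega$, and that $\hat m$, $\nabla f_\sigma$ and each of their derivatives are bounded by a multiple of $h$.

Let $L_n:=-\frac{d^2}{dx_1^2}+n^2-2h^2$ and $q_n(b):=\int_\R b\,L_nb\,dx_1$. By orthogonality in $x_3$,
\[
E_1=B(\hat m)=\tfrac\pi2\Bigl(\tfrac14q_2(h^2)+2q_1(\ell h)+\tfrac14q_2(\ell h^2)+2q_1(2h^3-h)\Bigr).
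\]
Differentiation gives
\[
L_2h^2=4h^4,\quad L_1(\ell h)=4\ell h^3,\quad L_2(\ell h^2)=10\ell h^4,\quad L_1h=0,\quad L_1h^3=10h^5-8h^3 .
\]
The integrals $\int_\R h^{2k}dx_1=\int_{-1}^1(1-t^2)^{k-1}dt$ equal $\frac43,\frac{16}{15},\frac{32}{35}$ for $k=2,3,4$. Therefore
\[
E_1=\tfrac\pi2\int_\R h^6+8\ell^2h^4+\tfrac52\ell^2h^6+(80h^8-64h^6)\,dx_1
=\tfrac\pi2\Bigl(\tfrac{16}{15}+\tfrac{32}{15}+\tfrac{8}{21}+\tfrac{512}{105}\Bigr)=\tfrac{148}{35}\pi .
\]

\section{Stability and lower bounds}
We abbreviate $s=\sin\theta$ and $c=\cos\theta$. For $m\in\At$ let $u:=(m-c\,\e_1)/s$. By \eqref{eq:mean}, $u'$ satisfies the hypotheses of Lemma \ref{lem:div} and $\overline{|u|^2}\equiv1$. Hence \eqref{eq:key} gives
\begin{equation}\label{eq:split}
E(m)=s^2\bigl(4\pi+B(u')+B(u_2)\bigr).
\end{equation}
The continuous function $\bar m_2$ tends to $\pm s$ at $\pm\infty$, so after a translation we have $\bar m_2(0)=0$. Then $B(u')\ge0$ and $B(u_2)\ge0$ by Lemma \ref{lem:div} and Proposition \ref{prop:stab}. This already proves $\EA(\theta)\ge4\pi s^2$.

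\subsection{Expansion of the energy}
The next lemma serves for both the lower and the upper bound. It needs no normalization of $m$.

\begin{lem}\label{lem:exp}
Let $m\in\At$ and $\sigma\in\{\pm1\}$, and write $m=M_\theta^\sigma+s^2z$. Then
\[
E(m)=4\pi s^2+s^4\bigl(E_1+B(z)+R\bigr),\qquad |R|\le C\bigl(s\|z\|_{L^2}+s^2+s^2\|z\|_{L^2}^2\bigr).
\]
\end{lem}

\begin{proof}
Note that $z\in H^1(\Omega,\R^3)$ and that $z'$ satisfies the hypotheses of Lemma \ref{lem:div}. With $w:=\hat m+z$ we have $u=f_\sigma\e_2+sw$, so $B(u)=s^2B(w)$ by \eqref{eq:kernel}. Thus \eqref{eq:split} yields the identity with $R=2B(\hat m',z')$.

\textbf{Step 1:} \textit{There is $G\in L^2\cap L^\infty(\Omega)$, depending only on $\sigma$, such that $R=2\int_\Omega Gz_1\,dx$.}

Let $P(x):=\int_0^{x_3}L\hat m_3(x_1,t)\,dt$. We integrate by parts, using $\partial_3\hat m_1=z_3=0$ on $\partial\Omega$ and then $\partial_3z_3=-\partial_1z_1$:
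\[
B(\hat m',z')=\int_\Omega z_1L\hat m_1+z_3\,\partial_3P\,dx=\int_\Omega z_1\,(L\hat m_1-\partial_1P)\,dx .
\]
The function $G:=L\hat m_1-\partial_1P$ satisfies $|G|\le Ch$.

\textbf{Step 2:} \textit{Estimate of $R$.}

The constraint $|c\,\e_1+sf_\sigma\e_2+s^2w|^2=1$ reads $cw_1=\hat m_1-sf_\sigma z_2-\frac{s^2}{2}|w|^2$. Equivalently,
\[
z_1=(1-c)\,w_1-sf_\sigma z_2-\tfrac{s^2}{2}|w|^2 .
\]
We insert this in Step 1. The estimate follows because $0\le1-c\le s^2$, $f_\sigma$ is bounded, and $\|w\|_{L^2}\le C+\|z\|_{L^2}$.
\end{proof}

\subsection{Lower bound for walls of small energy}

\begin{prop}\label{prop:lower}
For each $K>0$ there are $\theta_K,C_K>0$ with the following property. If $0<\theta<\theta_K$ and $m\in\At$ satisfies $\bar m_2(0)=0$ and $E(m)\le4\pi s^2+Ks^4$, then for some $\sigma\in\{\pm1\}$
\[
E(m)\ge4\pi s^2+E_1s^4+\tfrac1{C_K}\|m-M^\sigma_\theta\|_{H^1}^2-C_Ks^6 .
\]
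\end{prop}

\begin{proof}
In this proof $C$ may depend on $K$. By \eqref{eq:split}, both $B(u')$ and $B(u_2)$ lie in $[0,Ks^2]$. Lemma \ref{lem:div} and \eqref{eq:prod} give
\[
\bigl\|\overline{u_2^2}-1\bigr\|_{H^1(\R)}=\bigl\|\overline{|u'|^2}\bigr\|_{H^1(\R)}\le C\|u'\|_{H^1}^2\le Cs^2 .
\]
For small $\theta$, Proposition \ref{prop:stab} therefore applies to $g=u_2$. It yields $\sigma$ such that
\[
\|u_2-f_\sigma\|_{H^1}\le C\bigl(B(u_2)^{1/2}+s^2\bigr).
\]
Define $z$ as in Lemma \ref{lem:exp} with this $\sigma$. Then $u_2-f_\sigma=sz_2$, and $B(u_2)=s^2B(z_2)$ by \eqref{eq:kernel}. The last estimate becomes $\|z_2\|_{H^1}^2\le C(B(z_2)+s^2)$. Adding the estimate of Lemma \ref{lem:div} for $z'$, we find $\varepsilon>0$, depending only on $K$, such that
\[
B(z)\ge2\varepsilon\|z\|_{H^1}^2-s^2 .
\]
By Young's inequality, $|R|\le\varepsilon\|z\|_{H^1}^2+Cs^2$ for small $\theta$. Hence $B(z)+R\ge\varepsilon\|z\|_{H^1}^2-Cs^2$, and Lemma \ref{lem:exp} gives the claim.
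\end{proof}

\section{Upper bound}

\begin{prop}\label{prop:upper}
For all small $\theta>0$ there is a smooth $m\in\At$ with $E(m)\le4\pi s^2+E_1s^4+Cs^6$.
\end{prop}

\subsection{Tilting the vertical segments}
We look for $m'$ in polar form $r(\cos\alpha,\sin\alpha)$. We attach this vector not to the point $y$, but to the point obtained by rotating $y$ through the angle $\alpha$ about $(y_1,0)$.

\begin{lem}\label{lem:tilt}
Let $r,\alpha\in C^\infty(\overline\Omega)$, with $\alpha=0$ on $\partial\Omega$ and $\|\alpha\|_{C^1}$ sufficiently small. Then
\[
T(y):=\bigl(y_1-y_3\sin\alpha(y),\ y_3\cos\alpha(y)\bigr)
\]
is a diffeomorphism of $\overline\Omega$ that fixes $\partial\Omega$ pointwise, and $T$ and $T^{-1}$ are $2$-Lipschitz. The field $V:=(r\cos\alpha,r\sin\alpha)\circ T^{-1}$ is divergence-free if and only if
\begin{equation}\label{eq:lin}
\partial_1r+\partial_3(r\sin\alpha)=0 .
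\end{equation}
\end{lem}

\begin{proof}
The map $T-\id$ vanishes on $\partial\Omega$ and is $\frac12$-Lipschitz when $\|\alpha\|_{C^1}$ is small. Extend it by zero to $\R^2$. By the contraction principle, $T$ is then a bijection of $\R^2$, and $T$ and $T^{-1}$ are $2$-Lipschitz. As $T$ fixes every point outside $\Omega$, it maps $\Omega$ onto itself. The inverse is smooth on $\overline\Omega$ by the inverse function theorem.

Write $T=(T_1,T_3)$ and $V=(V_1,V_3)$. We have
\[
dT_1=dy_1-\sin\alpha\,dy_3-y_3\cos\alpha\,d\alpha,\qquad dT_3=\cos\alpha\,dy_3-y_3\sin\alpha\,d\alpha .
\]
The terms containing $d\alpha$ cancel in the pull-back of the flux form:
\[
T^*(V_1\,dx_3-V_3\,dx_1)=r\,(\cos\alpha\,dT_3-\sin\alpha\,dT_1)=r\,dy_3-r\sin\alpha\,dy_1 .
\]
The form $V_1\,dx_3-V_3\,dx_1$ is closed exactly when $\nabla\cdot V=0$, and the form on the right is closed exactly when \eqref{eq:lin} holds.
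\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}
Fix $\sigma$ and write $f=f_\sigma$, $M=M^\sigma_\theta$. The notation $A=\Oh(s^k)$ means that $|A|+|\nabla A|\le Cs^kh$ in $\Omega$.

\textbf{Step 1:} \textit{Construction of a smooth $\Sp^2$-valued map $m$ with $\nabla\cdot m'=0$ and $m_3|_{\partial\Omega}=0$.}

Let $\kappa:=2(1-c)$, so that $\kappa=s^2+\kappa^2/4=s^2+O(s^4)$. For small $\theta$ define
\[
r:=c+\kappa\hat m_1=1-\tfrac\kappa2f^2,\qquad
\alpha:=\arcsin\frac{\kappa\hat m_3}{r},\qquad
n:=\Bigl(r\cos\alpha,\ f\sqrt{\tfrac\kappa2(1+r)},\ r\sin\alpha\Bigr).
\]
These functions are smooth, and $|n|^2=r^2+(1-r)(1+r)=1$. We have $\alpha=\Oh(s^2)$ and $\alpha=0$ on $\partial\Omega$. Equation \eqref{eq:lin} holds because its left-hand side equals $\kappa\nabla\cdot\hat m'$. By Lemma \ref{lem:tilt}, the map $m:=n\circ T^{-1}$ has the stated properties.

\textbf{Step 2:} \textit{We have $\|m-M\|_{H^1}\le Cs^3$.}

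Since $\frac\kappa2(1+r)=s^2+\frac{\kappa^2}{2}\hat m_1$, the definition of $n$ gives
\[
n_1=c+s^2\hat m_1+\Oh(s^4),\qquad n_2=sf+\Oh(s^3),\qquad n_3=s^2\hat m_3+\Oh(s^4).
\]
Thus $n-M=\Oh(s^3)$. Moreover, $T-\id=\Oh(s^2)$ and $|\nabla M|+|\nabla^2M|\le Cs$. The chain rule and the mean value theorem then give $M\circ T-M=\Oh(s^3)$. Hence
\[
(m-M)\circ T=n-M\circ T=\Oh(s^3).
\]
The claim follows because $h\in L^2(\Omega)$ and $T$, $T^{-1}$ are $2$-Lipschitz.

\textbf{Step 3:} \textit{Conclusion.}

By Step 2, $m$ has finite energy and inherits the conditions at $x_1=\pm\infty$ from $M$. So $m\in\At$. In Lemma \ref{lem:exp} we have $\|z\|_{H^1}\le Cs$, and therefore $|B(z)|+|R|\le Cs^2$.\qed

\subsection{Proof of Theorems \ref{thm:0} and \ref{thm:1}}
Problem \eqref{eq:E0} was solved after Proposition \ref{prop:stab}, and $E_1$ was computed in Section \ref{sec:E1}. The bound $\EA(\theta)\ge4\pi s^2$ was deduced from \eqref{eq:split}. Proposition \ref{prop:upper} gives
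\begin{equation}\label{eq:up}
\EA(\theta)\le4\pi s^2+E_1s^4+Cs^6
\end{equation}
for small $\theta$, which completes the proof of Theorem \ref{thm:0}.

Now let $m\in\At$ satisfy $E(m)\le\EA(\theta)+s^4$, and translate it so that $\bar m_2(0)=0$. By \eqref{eq:up}, Proposition \ref{prop:lower} applies with $K=E_1+2$ when $\theta$ is small. Taking the infimum over all such $m$ gives the lower bound in \eqref{eq:main}, and \eqref{eq:up} is the upper bound. Subtracting \eqref{eq:up} from the inequality of Proposition \ref{prop:lower} gives \eqref{eq:mainstab}.\qed

\appendix
\section{Classical inequalities}

\textbf{Hardy's identity.} If $b\colon\R\to\R$ is bounded, $\dot b\in L^2(\R)$ and $b(0)=0$, then
\begin{equation}\label{eq:hardy}
q(b)=\int_{\R\setminus\{0\}}\ell^2\,\bigl|\tfrac{d}{dx_1}\tfrac b\ell\bigr|^2\,dx_1\ge0 .
\end{equation}
Indeed, $\ddot\ell=-2h^2\ell$ implies that away from the origin
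\[
\dot b^2-2h^2b^2=\ell^2\,\bigl|\tfrac{d}{dx_1}\tfrac b\ell\bigr|^2+\tfrac{d}{dx_1}\tfrac{h^2b^2}{\ell}.
\]
The function $h^2b^2/\ell$ tends to zero at $\pm\infty$. It also tends to zero at the origin, since $b(t)^2\le t\int_0^t\dot b^2=o(|t|)$.

\textbf{Poincar\'e's inequality.} On $(-\frac\pi2,\frac\pi2)$, the Neumann eigenvalues of $-\partial_3^2$ are $0,1,4,\dots$ and the Dirichlet eigenvalues are $1,4,\dots$. In both cases the eigenvalue $1$ belongs to the function $\phi$ of Lemma \ref{lem:gap}. Hence, if $w\in H^1(\Omega)$ is as in (N) or (D) and $\overline{w\phi}\equiv0$, then
\begin{equation}\label{eq:poinc}
\|\partial_3w\|_{L^2}^2\ge4\|w\|_{L^2}^2 .
\end{equation}

\textbf{A product estimate.} For $v,w\in H^1(\Omega)$,
\begin{equation}\label{eq:prod}
\sup_{\R}\overline{v^2}\le C\|v\|_{H^1}^2,\qquad\|\overline{vw}\|_{H^1(\R)}\le C\|v\|_{H^1}\|w\|_{H^1}.
\end{equation}
The first bound follows by integrating $\partial_1\overline{v^2}=2\,\overline{v\,\partial_1v}$. The second follows from the first, the product rule, and the Cauchy--Schwarz inequality in $x_3$.

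\begin{thebibliography}{9}
\bibitem{DI} L.~D\"oring and R.~Ignat. Asymmetric domain walls of small angle in soft ferromagnetic films. \emph{Arch. Ration. Mech. Anal.}, 220:889--936, 2016. Numbering as in arXiv:1412.2382.

\bibitem{DIO} L.~D\"oring, R.~Ignat, and F.~Otto. A reduced model for domain walls in soft ferromagnetic films at the cross-over from symmetric to asymmetric wall types. \emph{J. Eur. Math. Soc.}, 16:1377--1422, 2014.

\bibitem{H} A.~Hubert. Stray-field-free magnetization configurations. \emph{Phys. Status Solidi}, 32:519--534, 1969.

\bibitem{HS} A.~Hubert and R.~Sch\"afer. \emph{Magnetic Domains}. Springer, 1998.

\bibitem{INSZ} R.~Ignat, L.~Nguyen, V.~Slastikov, and A.~Zarnescu. Uniqueness of degree-one Ginzburg--Landau vortex in the unit ball in dimensions $N\ge7$. arXiv:1806.10453, 2018.

\bibitem{JK} W.~J\"ager and H.~Kaul. Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems. \emph{J. Reine Angew. Math.}, 343:146--161, 1983.

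\bibitem{L} A.~E. LaBonte. Two-dimensional Bloch-type domain walls in ferromagnetic films. \emph{J. Appl. Phys.}, 40:2450--2458, 1969.

\bibitem{O} F.~Otto. Cross-over in scaling laws: a simple example from micromagnetics. In \emph{Proceedings of the International Congress of Mathematicians (Beijing, 2002)}, Vol.~III, pages 829--838.
\end{thebibliography}

\end{document}
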